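\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Hs}{\tilde H^s(\Omega)}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Exact Cost of Runge Approximation]{On the Exact Cost of Runge Approximation for Some Nonlocal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

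\begin{abstract}
We determine the cost of Runge approximation with accuracy $\eps$ for the operator $\sum_{j=1}^n(-\p_{x_j}^2)^s+q$ on a cube. For every $s\in(0,1)$ its logarithm is of order $\eps^{-1/s}$, provided that the control set illuminates the cube along the coordinate axes. For a class of control sets we also compute the leading constant, in terms of a harmonic measure. By a second argument, based on moments, we obtain the same optimal exponent for the fractional Laplacian on any bounded open set, and the upper bound for all symmetric stable operators when the control set surrounds the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of nonlocal elliptic equations can approximate arbitrary functions \cite{DSV,GSU}. In this article we ask how large the exterior data must be in order to reach a given accuracy. The setting is as follows. Let $s\in(0,1)$ and let $L=m(D)$ be a symmetric stable operator, that is,
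\begin{equation}\label{eq:symbol}
m(\xi)=\int_{\Sp}|\xi\cdot\theta|^{2s}\,d\alpha(\theta)
\end{equation}
for a finite positive measure $\alpha$ such that $m(\xi)>0$ for $\xi\ne0$. The main examples are $(-\Delta)^s$ and
\[
\tilde L_s=\sum_{j=1}^n(-\p_{x_j}^2)^s .
\]
Throughout, $\Omega\subset\R^n$ and $W\subset\R^n\setminus\overline\Omega$ are bounded, open and non-empty, and $q\in L^\infty(\Omega)$ is such that zero is not a Dirichlet eigenvalue of $L+q$ in $\Omega$. For $f\in C_c^\infty(W)$, let $P_qf$ be the solution of $(L+q)u=0$ in $\Omega$ with exterior value $f$. We use the energy norm $[v]=\|L^{1/2}v\|_{L^2(\R^n)}$, which on $\Hs$ is equivalent to the $H^s$ norm. We define $\Cost(\eps)\in[0,\infty]$ as the infimum of all $K$ such that for every $v\in\Hs$ there is $f\in C_c^\infty(W)$ with
\[
\|P_qf-v\|_{L^2(\Omega)}\le\eps\,[v],\qquad \|f\|_{H^s(\R^n)}\le K\|v\|_{L^2(\Omega)}.
\]

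R\"uland and Salo \cite[Theorem 1.4]{RS20} proved that $\Cost(\eps)\le Ce^{C\eps^{-\mu}}$ for the fractional Laplacian on smooth domains, with an unspecified $\mu>0$ (and for potentials rougher than ours). Garc\'ia-Ferrero and R\"uland \cite[Theorem 1.1]{GFR} stated a bound of the same form for $\tilde L_s$ on the cube and $s\in[\frac12,1)$, again with an unspecified exponent. An exponential lower bound for the fractional Laplacian on a ball, with the error measured relative to the $L^2$ norm, is given in \cite[Theorem 2]{RS18}; see \cite{GRSU,KRS,BCR} for further instability results. To our knowledge the optimal $\mu$ was not known for either operator.

The operator $\tilde L_s$ only interacts along lines parallel to the coordinate axes, which we call \emph{coordinate lines}. The \emph{shadow} of a set $V$ consists of all $x\in\Omega$ lying on a coordinate line that meets $V$. A \emph{box} is a product of bounded open intervals. We say that $W$ \emph{illuminates} $\Omega$ if it contains finitely many boxes whose shadows cover $\Omega$ up to a null set. By compactness, this holds whenever every point of $\overline\Omega$ lies on a coordinate line meeting $W$. In particular it always holds for $n=1$.

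\begin{thm}\label{thm:main}
Let $n\ge1$, $s\in(0,1)$, $\Omega=(-1,1)^n$ and $L=\tilde L_s$.
\begin{itemize}
\item[(i)] If $W$ illuminates $\Omega$, there are $c,C>0$ such that for all sufficiently small $\eps>0$
\[
\exp(c\,\eps^{-1/s})\le\Cost(\eps)\le\exp(C\eps^{-1/s}).
\]
\item[(ii)] If the shadow of $W$ is not dense in $\Omega$, then $\Cost(\eps)=\infty$ for all sufficiently small $\eps>0$.
\end{itemize}
\end{thm}

Thus $\mu=1/s$ is admissible in the whole range of $s$, and no smaller exponent is admissible for any $q$ or $W$. If $W$ is a finite union of boxes, exactly one of the two cases occurs.

\begin{rmk}
Part (ii) shows that for $n\ge2$ a geometric hypothesis has to be added to \cite[Theorem 1.1]{GFR}. For example, if $W=(2,3)^n$, then $P_qf=0$ in $\Omega$ for all $f$. The proof there reduces to an annulus by analytic continuation, but $\tilde L_sw$ need not be analytic outside the support of $w$. Obstructions of this kind were studied for kernels supported in cones in \cite{CGR}.
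\end{rmk}

\subsection{The leading constant by means of harmonic measure}

Let $I=(-1,1)$ and let $J\neq\emptyset$ be a finite union of bounded open intervals with $\overline J\cap\overline I=\emptyset$. Let $\omega$ be the continuous function on the Riemann sphere $\hat\C$ which equals $0$ on $\overline I$, equals $1$ on $\overline J$, and is harmonic elsewhere. Put
\[
\rho(x)=\p_y\omega(x+i0)=\frac1\pi\int_\R\frac{\omega(t)}{(t-x)^2}\,dt\quad(x\in I),\qquad \kappa(J)=\inf_I\rho>0,
\]
and $\kappa(\emptyset)=0$. If $W$ is a finite union of boxes with closure disjoint from $[-1,1]^n$, we define for $x\in\Omega=I^n$ the \emph{sections}
\[
J_j(x)=\{t\in\R:(x_1,\dots,x_{j-1},t,x_{j+1},\dots,x_n)\in W\},
\]
and we set
\[
\kappa_W=\operatorname*{ess\,inf}_{x\in\Omega}\Big(\sum_{j=1}^n\kappa(J_j(x))^{2s}\Big)^{\frac1{2s}}.
\]
The sections are piecewise constant, so $\kappa_W>0$ if and only if $W$ illuminates $\Omega$. We call the variable $x_j$ \emph{active} if $J_j(x)\ne\emptyset$ for some $x\in\Omega$.

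\begin{thm}\label{thm:const}
In the setting of Theorem \ref{thm:main}(i), let $W$ be a finite union of boxes with $\overline W\cap\overline\Omega=\emptyset$. Then $\limsup_{\eps\to0}\eps^{1/s}\log\Cost(\eps)\le1/\kappa_W$. If, outside a null set, the sections do not depend on the active variables, then
\[
\lim_{\eps\to0}\eps^{1/s}\log\Cost(\eps)=\frac1{\kappa_W}.
\]
\end{thm}

The additional hypothesis is automatic if only one variable is active, in particular for $n=1$. It also holds if each section is constant. For example, let $W=(-b,b)^n\setminus[-a,a]^n$ with $1<a<b$. In the upper half-plane $\omega$ is then a multiple of $\re\int_1^z((t^2-1)(a^2-t^2)(b^2-t^2))^{-1/2}dt$, and $\rho$ is minimal at $0$. Hence, for every admissible $q$,
\[
\lim_{\eps\to0}\eps^{1/s}\log\Cost(\eps)=n^{-\frac1{2s}}\,ab\int_1^a\frac{dt}{\sqrt{(t^2-1)(a^2-t^2)(b^2-t^2)}}.
\]

As in the branch-cut method of \cite{GFR}, we propagate smallness for a holomorphic function built from the positive frequencies. However, we stop at a fixed distance from the real axis and read off that the low frequencies are small. An energy identity then replaces the boundary regularity theory used in \cite{RS20,GFR}. For the truncated Hilbert transform, a stability estimate with the optimal exponent is due to Alaifari, Pierce and Steinerberger \cite{APS}, and related elliptic integrals govern its singular values \cite{KT,BKT}. We do not use these results.

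\subsection{The optimal exponent by means of moments}

Our second argument requires no regularity of $\Omega$ or of the measure $\alpha$.

\begin{thm}\label{thm:stable}
Let $n\ge1$, $s\in(0,1)$ and let $\Omega$ be any bounded open set.
\begin{itemize}
\item[(i)] Let $L$ be any operator with symbol \eqref{eq:symbol}. If $W$ contains the boundary of an open ball containing $\overline\Omega$, then $\Cost(\eps)\le\exp(C\eps^{-1/s})$ for small $\eps$.
\item[(ii)] Let $L=(-\Delta)^s$. Then for every $W$ we have $\exp(c\,\eps^{-1/s})\le\Cost(\eps)\le\exp(C\eps^{-1/s})$ for small $\eps$.
\end{itemize}
\end{thm}

Part (ii) identifies the optimal exponent in \cite[Theorem 1.4]{RS20} for bounded potentials. Part (i) may be compared with the qualitative result \cite[Proposition 1.4]{CGR}, which uses data in the whole exterior domain of dependence. Expanding the kernel into moments follows the first method of \cite{GFR}. Its combination with the Kelvin transform goes back to M.~Riesz \cite{Riesz}.

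Three questions remain open. We do not determine the leading constant outside the setting of Theorem \ref{thm:const}. We do not classify the sets $W$ which have a dense shadow but do not illuminate the cube (see Remark \ref{rmk:border}). Finally, we do not claim that the bound in Theorem \ref{thm:stable}(i) is optimal for every $\alpha$.

\subsection{Organisation of the article}

Section \ref{sec:dual} contains criteria for upper and lower bounds on the cost. In Part \ref{part1} (Sections \ref{sec:harm}--\ref{sec:cube}) we prove Theorems \ref{thm:main} and \ref{thm:const}. Part \ref{part2} (Section \ref{sec:moments}) is devoted to Theorem \ref{thm:stable}.

\subsection{Notational conventions}

Functions are complex valued, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^n)$, and $\hat w(\xi)=\int w(x)e^{-ix\cdot\xi}dx$. Functions on $\Omega$ are extended by zero. The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. For the cube it consists of all $H^s$ functions supported in $\overline\Omega$. We write $\E(u,w)=(L^{1/2}u,L^{1/2}w)$ and
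\[
\delta(w)=\|Lw\|_{H^{-s}(W)}=\sup\{|\E(f,w)|:f\in C_c^\infty(W),\ \|f\|_{H^s(\R^n)}\le1\}.
\]
The function $u=P_qf$ is characterised by $u-f\in\Hs$ and $\E(u,\phi)+(qu,\phi)=0$ for all $\phi\in\Hs$. For $x$ outside the support of $w\in C_c^\infty(\R^n)$ we have, with some $c_s>0$,
\begin{equation}\label{eq:kernel}
Lw(x)=-c_s\int_{\Sp}\int_\R w(x+t\theta)\,|t|^{-1-2s}\,dt\,d\alpha(\theta).
\end{equation}
Complex powers are principal branches. For the facts from planar potential theory we refer to \cite{Ransford}.

\section{Auxiliary Results on the Cost}\label{sec:dual}

We use duality in the spirit of \cite[Section 3]{RS20}, keeping track of the constants. For $h\in L^2(\Omega)$ the Fredholm alternative gives a unique $w\in\Hs$ with $(L+\bar q)w=h$ in $\Omega$, that is,
\begin{equation}\label{eq:adjoint}
\E(\phi,w)+(q\phi,w)=(\phi,h)\quad\text{for all }\phi\in\Hs.
\end{equation}
Choosing $\phi=P_qf-f$ yields
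\begin{equation}\label{eq:duality}
(P_qf,h)=-\E(f,w)\quad\text{for all }f\in C_c^\infty(W).
\end{equation}

\begin{lem}\label{lem:upper}
For $\eta\in(0,1)$ there are $\lambda_0,C>0$ with the following property. If $\lambda\ge\lambda_0$, $K>0$ and
\begin{equation}\label{eq:P}
\lambda^s\|w\|\le[w]+K\delta(w)\quad\text{for all }w\in\Hs,
\end{equation}
then $\Cost((1+\eta)\lambda^{-s})\le C\lambda^sK$.
\end{lem}

\begin{proof}
Put $\gamma=\eta/3$ and $\eps=(1+\eta)\lambda^{-s}$, and let $v\in\Hs$. We may assume that $\|v\|>\eps[v]$, since otherwise $f=0$ works. Let $h\in L^2(\Omega)$ with $\|h\|=1$, and let $w$ solve \eqref{eq:adjoint}. The choices $\phi=v$ and $\phi=w$, together with the Poincar\'e inequality, give
\[
|(v,h)|\le[v]\,([w]+C\|w\|),\qquad [w]^2\le\|w\|+C\|w\|^2 .
\]
If $K\delta(w)\ge\gamma[w]$, the first bound implies $|(v,h)|\le C\gamma^{-1}K[v]\delta(w)$. Otherwise \eqref{eq:P} gives $\|w\|\le(1+\gamma)\lambda^{-s}[w]$. The second bound then yields $[w]\le(1+\gamma)(1+C\lambda^{-2s})\lambda^{-s}$, and the first one yields $|(v,h)|\le(1+2\gamma)\lambda^{-s}[v]$ if $\lambda_0$ is large. In both cases
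\[
|(v,h)|\le(1+2\gamma)\lambda^{-s}[v]+R\,\delta(w),\qquad R:=C\gamma^{-1}K[v].
\]
By \eqref{eq:duality}, $R\,\delta(w)$ is the supremum of $\re(u,h)$ over $u$ in the convex set
\[
\{P_qf|_\Omega:f\in C_c^\infty(W),\ \|f\|_{H^s}\le R\}.
\]
By the Hahn--Banach theorem, the $L^2$ distance from $v$ to this set is at most $(1+2\gamma)\lambda^{-s}[v]<\eps[v]$. Finally, $R\le C\gamma^{-1}K\lambda^s\|v\|$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\eta\in(0,\frac18)$, $\lambda\ge1$ and $\|q\|_{L^\infty}\le\eta\lambda^{2s}$. Suppose that $w\in\Hs\cap H^{2s}(\R^n)$ satisfies $\|w\|=1$ and $\|Lw-\lambda^{2s}w\|\le\eta\lambda^{2s}$. If $\eps\lambda^s\le1-8\eta$, then $\Cost(\eps)\ge\eta/\|Lw\|_{L^2(W)}$.
\end{lem}

\begin{proof}
The function $h=(L+\bar q)w|_\Omega$ satisfies $\|h-\lambda^{2s}w\|\le2\eta\lambda^{2s}$, and $[w]\le(1+\eta)\lambda^s$. Take $v=w$. If $\|P_qf-w\|_{L^2(\Omega)}\le\eps[w]$, then \eqref{eq:duality} shows that
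\[
\|f\|\,\|Lw\|_{L^2(W)}\ge|(w,h)|-\eps[w]\|h\|\ge\big(1-2\eta-(1-8\eta)(1+\eta)(1+2\eta)\big)\lambda^{2s}\ge\eta.\qedhere
\]
\end{proof}

In particular, all our lower bounds remain true if $f$ is only measured in $L^2(W)$. The lower bounds in Theorems \ref{thm:main} and \ref{thm:stable} come from standard Gaussian wave packets.

\begin{lem}\label{lem:packet}
Let $L=\tilde L_s$ or $L=(-\Delta)^s$. For any $\Omega$ and $W$ there is $c>0$ such that $\Cost(\eps)\ge\exp(c\,\eps^{-1/s})$ for small $\eps$.
\end{lem}

\begin{proof}
After a translation, $[-3r,3r]^n\subset\Omega$ for some $r\in(0,1)$. Let $\chi\in C_c^\infty((-r,r);[0,1])$ be equal to $1$ on $[-\frac r2,\frac r2]$. For large $N$ put
\[
\psi(t)=\chi(t)e^{iNt-Nt^2},\qquad w(x)=\prod_{j=1}^n\psi(x_j),\qquad\xi_0=(1,\dots,1).
\]
Then $\|w\|\ge cN^{-n/4}$ and $\||\xi-N\xi_0|^2\hat w\|\le CN\|\hat w\|$. For every $\gamma>0$, continuity and homogeneity give $|m(\xi)-m(N\xi_0)|\le N^{2s}(\gamma+C_\gamma|\xi/N-\xi_0|^2)$. With $\lambda^{2s}=m(N\xi_0)$ we therefore have $\|Lw-\lambda^{2s}w\|=o(\lambda^{2s})\|w\|$ as $N\to\infty$.

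Let $x\in W$. Then some coordinate, say $x_1$, satisfies $|x_1|>3r$. For $L=\tilde L_s$, the value $Lw(x)$ is a bounded multiple of $\int\psi(t)k(t)\,dt$ with $k(t)=((x_1-t)^2)^{-1/2-s}$. For $L=(-\Delta)^s$, it is a superposition of such integrals, with bounded total weight, where now $k(t)=((x_1-t)^2+|x'-y'|^2)^{-n/2-s}$. In both cases $k$ is holomorphic and uniformly bounded in the disc $|t|\le r$. We replace the segment $[-\frac r2,\frac r2]$ by the upper semicircle over it. On the new path $\re(it-t^2)\le-r^2/4$, so $|Lw(x)|\le Ce^{-r^2N/4}$. It remains to apply Lemma \ref{lem:lower} to $w/\|w\|$, with $\eta=\frac1{16}$ and with $N$ determined by $\eps\lambda^s=\frac12$.
\end{proof}

\part{The Cost on the Cube by Means of Harmonic Measure}\label{part1}

\section{Auxiliary Results on Harmonic Measure}\label{sec:harm}

In this section and the next, $I$, $J\ne\emptyset$, $\omega$ and $\rho$ are as in the introduction. For small $\sigma>0$ let
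\[
U_\sigma=\{z\in\C:\dist(z,I)<\sigma\},\qquad J_\sigma=\{t\in\R:\dist(t,\R\setminus J)\ge\sigma\}.
\]

\begin{lem}\label{lem:two}
Let $0<\kappa'<\kappa(J)$. There is $\tau>0$ such that the following holds for all sufficiently small $\sigma>0$. If $N>0$ and $G$ is holomorphic near $\hat\C\setminus U_\sigma$, with $|G|\le1$ on this set and $|G|\le e^{-N}$ on $J_\sigma$, then
\[
|G(x+i\tau)|\le e^{-\kappa'\tau N}\quad\text{for all }x\in\R.
\]
\end{lem}

\begin{proof}
By the Poisson formula,
\[
\frac{\omega(x+i\tau)}\tau=\frac1\pi\int_\R\frac{\omega(t)}{(t-x)^2+\tau^2}\,dt,
\]
which increases as $\tau$ decreases to $0$. For $x\in I$ the limit is $\rho(x)$. For $x=\pm1$ it is $\lim_{x'\to x}\rho(x')\ge\kappa(J)$, by monotone convergence on the adjacent half-line and dominated convergence on the other one. For the remaining $x\in\R\cup\{\infty\}$ we have $\omega(x)>0$, so the quotient tends to infinity. Hence the open sets $\{x:\omega(x+i\tau)>\kappa'\tau\}$ increase as $\tau\downarrow0$ and cover the compact set $\R\cup\{\infty\}$. It follows that there are $\tau,c>0$ with $\omega(x+i\tau)\ge\kappa'\tau+c$ for all $x$.

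Let $\omega_\sigma$ be defined like $\omega$, with $\overline{U_\sigma}$ and $J_\sigma$ in place of $\overline I$ and $\overline J$. By the maximum principle, $1-\omega_\sigma$ is bounded by a fixed multiple of the Green function, with pole at infinity, of the complement of any component of $J_\sigma$. Thus $\omega_\sigma\ge1-C\sqrt\sigma$ on $\overline J$. Moreover, $\sup_{\p U_\sigma}\omega\to0$ as $\sigma\to0$. For small $\sigma<\tau$, the maximum principle therefore gives $\omega_\sigma\ge\omega-c$ outside $U_\sigma$. The claim follows from the two-constants theorem, $\log|G|\le-N\omega_\sigma$.
\end{proof}

For the converse direction we discretise a Green potential, as is customary in rational approximation \cite{Walsh}. Let $\zeta$ be the conformal map from $\hat\C\setminus\overline I$ onto the unit disc given by $z=\frac12(\zeta+\zeta^{-1})$. For $t\in\overline J$ put
\[
b_t(z)=\frac{\zeta(z)-\zeta(t)}{1-\zeta(t)\zeta(z)}.
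\]
Then $g(z,t)=-\log|b_t(z)|$ is the Green function of $\hat\C\setminus\overline I$.

\begin{lem}\label{lem:blaschke}
Let $\kappa'>\kappa(J)$. There are $x_0\in I\setminus\{0\}$, $\ell>0$ and a finite product $\B=\prod_ib_{t_i}$ such that $|\B|\le e^{-\ell}$ on $\overline J$ and such that, writing $\B(x+i0)=e^{i\varphi(x)}$ for $x\in I$,
\[
0<\varphi'(x_0)<\kappa'\ell .
\]
\end{lem}

\begin{proof}
Choose $x_0\ne0$ with $\rho(x_0)<\kappa'$. The function $\omega$ is superharmonic in $\hat\C\setminus\overline I$ and vanishes on the boundary. Hence $\omega=\int g(\cdot,t)\,d\nu(t)$ for a finite positive measure $\nu$ on $\overline J$. Choose measures $\nu_k=\frac1k\sum_i\delta_{t_{i,k}}$ on $\overline J$ converging weakly to $\nu$, and put $\B_k=\prod_ib_{t_{i,k}}$. The Cauchy--Riemann equations give
\[
\frac1k\varphi_k'(x_0)=\int\p_yg(x_0+i0,t)\,d\nu_k(t)\to\rho(x_0).
\]
By Dini's theorem, $\int\min(g(\cdot,t),M)\,d\nu(t)\to1$ uniformly on $\overline J$ as $M\to\infty$. The truncated kernel is continuous on $\overline J\times\overline J$, so
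\[
\liminf_{k\to\infty}\ \min_{\overline J}\Big(-\frac1k\log|\B_k|\Big)\ge1 .
\]
Thus $\B=\B_k$ has the required properties for large $k$.
\end{proof}

\section{Sharp Quantitative Unique Continuation, One Dimension}\label{sec:1d}

Let $g$ be a finite measure supported in an interval $[-R,R]$. The function
\[
G_g(z)=\int(1-y/z)^{-1-2s}\,dg(y)
\]
is holomorphic in $\hat\C\setminus[-R,R]$. It satisfies the identities
\begin{align}
|D|^{2s}g(x)&=-c_s|x|^{-1-2s}G_g(x),&&x\in\R,\ |x|>R,\label{eq:Greal}\\
z^{-1-2s}G_g(z)&=\frac{e^{-i\pi(1+2s)/2}}{\Gamma(1+2s)}\int_0^\infty\xi^{2s}\hat g(\xi)e^{iz\xi}\,d\xi,&&\im z>0.\label{eq:Gfourier}
\end{align}
The first is the kernel representation of $|D|^{2s}$. The second follows by integrating the identity $\int_0^\infty\xi^{2s}e^{i(z-y)\xi}d\xi=\Gamma(1+2s)(-i(z-y))^{-1-2s}$ against $g$.

\subsection{The stability estimate}

\begin{prop}\label{prop:1d}
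Let $0<\kappa'<\kappa(J)$. There are $\sigma_0,N_0>0$ such that, for all $N\ge N_0$ and all smooth $g$ supported in $[-1-\sigma_0,1+\sigma_0]$,
\[
(\kappa'N)^{2s}\|g\|^2\le\big\||D|^sg\big\|^2+(\kappa'N)^{2s}e^{2N}\sup_{J_{\sigma_0}}\big||D|^{2s}g\big|^2 .
\]
\end{prop}

\begin{proof}
Fix $\kappa'<\kappa_1<\kappa_2<\kappa(J)$. Take $\tau$ and $\sigma$ from Lemma \ref{lem:two} for $\kappa_2$, and set $\sigma_0=\sigma/2$. We may assume that $\|g\|=1$ and that $\big||D|^{2s}g\big|\le e^{-N}$ on $J_{\sigma_0}$, since otherwise the claim is trivial. Then $|G_g|\le C$ outside $U_\sigma$, and $|G_g|\le Ce^{-N}$ on $J_\sigma$ by \eqref{eq:Greal}. Lemma \ref{lem:two} gives $|G_g(x+i\tau)|\le Ce^{-\kappa_2\tau N}$. We apply Plancherel's theorem to \eqref{eq:Gfourier} on the line $\im z=\tau$, both for $g$ and for $\bar g$, and obtain
\[
\int_\R|\xi|^{4s}e^{-2\tau|\xi|}|\hat g(\xi)|^2\,d\xi\le Ce^{-2\kappa_2\tau N}.
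\]
Using $|\hat g|\le C$ for $|\xi|\le1/N$, we infer
\[
\int_{|\xi|\le\kappa_1N}|\hat g|^2\,d\xi\le CN^{-1}+CN^{4s}e^{-2(\kappa_2-\kappa_1)\tau N}.
\]
The right hand side is independent of $g$ and tends to zero. Hence $\||D|^sg\|^2\ge(1-o(1))(\kappa_1N)^{2s}\ge(\kappa'N)^{2s}$ for large $N$.
\end{proof}

\subsection{Almost extremal functions}

The next result shows that the constant $\kappa(J)$ cannot be improved.

\begin{prop}\label{prop:quasi}
Let $\kappa'>\kappa(J)$ and $\eta\in(0,1)$. For all large $N$ there are $\lambda=\lambda(N)\le\kappa'N$, with $\lambda(N)\to\infty$, and $\psi\in H^{2s}(\R)$ supported in $\overline I$, such that
\[
\|\psi\|=1,\qquad\big\||D|^{2s}\psi-\lambda^{2s}\psi\big\|\le\eta\lambda^{2s},\qquad\sup_J\big||D|^{2s}\psi\big|\le e^{-N}.
\]
\end{prop}

\begin{proof}
Let $x_0,\ell,\B,\varphi$ be as in Lemma \ref{lem:blaschke}. Choose $\beta>0$ with $|\B|\le e^{-\beta}$ on the circle $|z|=2$.

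\emph{Step 1: Construction.} For an integer $M$, to be fixed in Step 2, and for $k\to\infty$, put
\[
P(z)=z^3(1-z^2)\Big(1-\frac{(z-x_0)^2}4\Big)^M,\qquad H_k=P\,\zeta^{\deg P+1}\,\B^k .
\]
The function $H_k$ is bounded and holomorphic in $\hat\C\setminus\overline I$, vanishes at infinity, and satisfies $H_k(\bar z)=\overline{H_k(z)}$. By Cauchy's formula,
\[
H_k(z)=\int_I\frac{u_k(y)}{z-y}\,dy,\qquad u_k(y)=-\frac1\pi\im H_k(y+i0).
\]
We define a real measure $\psi_k$ on $\overline I$ by
\[
\int\phi\,d\psi_k=2s\int_0^1\!\int_I(1-t)^{2s-1}\phi(ty)\,u_k(y)\,dy\,dt .
\]
Euler's integral
\[
2s\int_0^1(1-t)^{2s-1}(1-tp)^{-1-2s}\,dt=\frac1{1-p},\qquad p\in\C\setminus[1,\infty),
\]
applied with $p=y/z$, shows that $G_{\psi_k}(z)=zH_k(z)$. Thus, by \eqref{eq:Greal},
\begin{equation}\label{eq:smalldata}
\sup_J\big||D|^{2s}\psi_k\big|\le Ce^{-\ell k}.
\end{equation}
Furthermore, $\hat u_k(\xi)=\frac1{2\pi i}\oint_{|z|=2}H_k(z)e^{-i\xi z}dz$, and $\hat\psi_k(\xi)$ is an average of $\hat u_k(t\xi)$ over $t\in(0,1)$. Hence
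\begin{equation}\label{eq:lowfreq}
|\hat\psi_k(\xi)|\le Ce^{-\beta k/2}\quad\text{for }|\xi|\le\beta k/4 .
\end{equation}

\emph{Step 2: Localisation in frequency.} The function $z^{-2s}H_k(z)$ is continuous and $O((1+|z|)^{-1})$ on the closed upper half-plane. Its boundary value is $F_k=a\B^k$, where $a=z^{-2s}P\zeta^{\deg P+1}$ and all functions are evaluated at $x+i0$. Letting $\im z\to0$ in \eqref{eq:Gfourier}, we find that $\hat F_k$ is a fixed non-zero multiple of $\xi_+^{2s}\hat\psi_k$. Since $\hat\psi_k$ is bounded and $\psi_k$ is real, it follows that $\psi_k\in H^{2s}(\R)$.

The factor $z^3(1-z^2)$ in $P$ ensures that $a\in H^1(\R)$ and $a\B'\in L^2(\R)$. We have $|\B|=1$ on $I$ and $|\B|<1$ on $\R\setminus\overline I$. With $\lambda=k\varphi'(x_0)$, dominated convergence therefore gives, as $k\to\infty$,
\[
\|F_k\|^2\to\int_I|a|^2>0,\qquad
\frac{\|F_k'-i\lambda F_k\|^2}{k^2\|F_k\|^2}\to e_M^2:=\frac{\int_I|a|^2(\varphi'-\varphi'(x_0))^2}{\int_I|a|^2}.
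\]
On $I$ we have $|a|=|x|^{3-2s}(1-x^2)(1-(x-x_0)^2/4)^M$, and $(1-x^2)\varphi'$ is bounded and continuous. Since $x_0\in I\setminus\{0\}$, it follows that $e_M\to0$ as $M\to\infty$.

For $\xi\ge\beta k/4$ we have $|\xi^{2s}-\lambda^{2s}|\le C_0\,\xi^{2s}|\xi-\lambda|/k$, where $C_0$ depends only on $s$, $\beta$ and $\varphi'(x_0)$. We fix $M$ so that $C_0e_M<\eta/2$. The frequencies $|\xi|\le\beta k/4$ are negligible by \eqref{eq:lowfreq}, because $\||D|^{2s}\psi_k\|$ has a positive limit. By Plancherel's theorem and the symmetry of $|\hat\psi_k|$, we obtain for large $k$
\[
\big\||D|^{2s}\psi_k-\lambda^{2s}\psi_k\big\|\le\frac\eta2\big\||D|^{2s}\psi_k\big\| .
\]
By the triangle inequality, the left hand side is then at most $\eta\lambda^{2s}\|\psi_k\|$, and $\|\psi_k\|\ge ck^{-2s}$.

\emph{Step 3: Conclusion.} Take $k=\lfloor\kappa'N/\varphi'(x_0)\rfloor$ and $\psi=\psi_k/\|\psi_k\|$. Then $\lambda\le\kappa'N$. By \eqref{eq:smalldata}, $\sup_J\big||D|^{2s}\psi\big|\le Ck^{2s}e^{-\ell k}$. This is at most $e^{-N}$ for large $N$, because $\kappa'\ell>\varphi'(x_0)$.
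\end{proof}

\section{Sharp Runge Approximation on the Cube}\label{sec:cube}

In this section $\Omega=I^n$ and $L=\tilde L_s$. Suppose first that $W$ is a finite union of boxes with $\overline W\cap\overline\Omega=\emptyset$ and $\kappa_W>0$. Let $E$ be the union of the finitely many hyperplanes containing a face of $\Omega$ or of one of the boxes. It cuts $\Omega$ into finitely many boxes, which we call \emph{cells}. On each cell all sections are constant.

\begin{prop}\label{prop:nd}
Let $0<\kappa'<\kappa_W$. There is $C>0$ such that for all large $N$
\[
(\kappa'N)^s\|w\|\le[w]+N^Ce^N\delta(w)\quad\text{for all }w\in\Hs.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Regularisation.} Let $\phi_\sigma$ be a standard mollifier supported in $B_\sigma$, and put $g=w*\phi_\sigma$. Then $[g]\le[w]$ and $\|w-g\|\le C\sigma^s[w]$. Let $E_\sigma$ be the $2\sigma$-neighbourhood of $E$ in $(-2,2)^n$. The function $g$ vanishes outside $\Omega\cup E_\sigma$. Since $|E_\sigma|\le C\sigma$ and $H^s\subset L^p$ for some $p>2$, we have $\|g\|_{L^2(E_\sigma)}\le C\sigma^\vartheta[w]$ for some $\vartheta>0$. We choose $\sigma=N^{-M}$ with $M$ fixed and large. Then, uniformly in $w$,
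\begin{equation}\label{eq:moll}
\|w\|\le\|g\|_{L^2(\Omega\setminus E_\sigma)}+o(N^{-s})[w].
\end{equation}

\emph{Step 2: Slicing.} Fix $\eta>0$ with $(1-\eta)\kappa_W>\kappa'$. We use Proposition \ref{prop:1d} for each of the finitely many non-empty sections $J$, with the constant $(1-\eta)\kappa(J)$. We may take the same $\sigma_0$ for all of them, and we let $N$ be so large that $2\sigma<\sigma_0$.

Consider the line in direction $j$ through a point $x\in\Omega\setminus E_\sigma$ with $J=J_j(x)\neq\emptyset$. Let $z$ be a point on this line with $z_j\in J_{\sigma_0}$. Then $\overline{B_\sigma(z)}\subset W$, and so
\[
|Lg(z)|\le\|\phi_\sigma\|_{H^s}\,\delta(w)\le N^C\delta(w).
\]
Since $g$ vanishes on the hyperplane $\{y:y_j=z_j\}$, we also have $Lg(z)=|D_{x_j}|^{2s}g(z)$. Proposition \ref{prop:1d} therefore gives, on this line,
\[
\big((1-\eta)\kappa(J)N\big)^{2s}\int|g|^2\,dx_j\le\int\big||D_{x_j}|^sg\big|^2\,dx_j+N^Ce^{2N}\delta(w)^2 .
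\]
For $J=\emptyset$ this is trivial. Integrating over these lines and summing over $j$, we obtain
\[
\big((1-\eta)\kappa_WN\big)^{2s}\|g\|_{L^2(\Omega\setminus E_\sigma)}^2\le[w]^2+N^Ce^{2N}\delta(w)^2 .
\]
Together with \eqref{eq:moll}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
\emph{Step 1: Upper bound.} By Proposition \ref{prop:nd} and Lemma \ref{lem:upper},
\[
\Cost\big((1+\eta)(\kappa'N)^{-s}\big)\le N^Ce^N\quad\text{for large }N.
\]
Thus $\limsup_{\eps\to0}\eps^{1/s}\log\Cost(\eps)\le(1+\eta)^{1/s}/\kappa'$. We now let $\eta\to0$ and $\kappa'\to\kappa_W$.

\emph{Step 2: Lower bound.} Let $\prod_jR_j$ be a cell on which the infimum defining $\kappa_W$ is attained, and let $J_1,\dots,J_n$ be its sections. Put $R_j'=I$ if $x_j$ is active and $R_j'=R_j$ otherwise. By hypothesis, the sections are equal to $J_1,\dots,J_n$ almost everywhere in $\prod_jR'_j$.

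Fix $\eta\in(0,\frac1{16})$. If $J_j\ne\emptyset$, then $x_j$ is active, and we take $\psi_j$ and $\lambda_j$ from Proposition \ref{prop:quasi} with $\kappa'=(1+\eta)\kappa(J_j)$. If $J_j=\emptyset$, we take a fixed $\psi_j\in C_c^\infty(R_j)$ with $\|\psi_j\|=1$ and set $\lambda_j=0$. Define
\[
w(x)=\prod_j\psi_j(x_j),\qquad\lambda^{2s}=\sum_j\lambda_j^{2s}.
\]
Then $\lambda\le(1+\eta)\kappa_WN$ and $\lambda\to\infty$ as $N\to\infty$. From
\[
Lw(x)=\sum_j(|D|^{2s}\psi_j)(x_j)\prod_{i\ne j}\psi_i(x_i)
\]
we obtain $\|Lw-\lambda^{2s}w\|\le\eta\lambda^{2s}+C\le2\eta\lambda^{2s}$. At almost every $x\in W$ where the $j$-th term is non-zero, we have $x_i\in R_i'$ for all $i\ne j$, and therefore $x_j\in J_j$. Hence $\|Lw\|_{L^2(W)}\le Ce^{-N}$. We define $N$ by $\eps((1+\eta)\kappa_WN)^s=1-16\eta$. Lemma \ref{lem:lower}, with $2\eta$ in place of $\eta$, gives $\Cost(\eps)\ge ce^N$ for small $\eps$. Consequently
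\[
\liminf_{\eps\to0}\eps^{1/s}\log\Cost(\eps)\ge\frac{(1-16\eta)^{1/s}}{(1+\eta)\kappa_W},
\]
and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The lower bound is Lemma \ref{lem:packet}. For the upper bound, take the boxes from the definition of illumination and discard those with empty shadow. Each remaining box has exactly one side which is disjoint from $I$. We shorten this side so that its closure is disjoint from $\overline I$, which does not change the shadow. Theorem \ref{thm:const} applies to the union $W'\subset W$ of the resulting boxes, and the cost for $W$ is at most the cost for $W'$.

(ii) Let $w\in C_c^\infty(\Omega)\setminus\{0\}$ be supported outside the shadow. Then $Lw=0$ in $W$, by \eqref{eq:kernel}. Since zero is not an eigenvalue, $h=(L+\bar q)w|_\Omega\ne0$. By \eqref{eq:duality}, $(P_qf,h)=0$ for all $f\in C_c^\infty(W)$. Thus any $v\in C_c^\infty(\Omega)$ with $(v,h)\ne0$ has positive distance from all the functions $P_qf|_\Omega$.
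\end{proof}

\begin{rmk}\label{rmk:border}
No rate holds under the sole assumption that the shadow is all of $\Omega$. Let $n=2$ and $W=\{x_1\in I,\ 2<x_2<2+\gamma(x_1)\}$, with $\gamma$ positive, bounded and continuous. Take non-zero $w_k\in C_c^\infty(I_k\times I)$, where the $I_k\subset I$ are intervals with disjoint closures tending to $1$. Choose $h_k$ and $v_k$ as in the last proof. By \eqref{eq:duality} there are $\eps_k\to0$ and $c_k>0$, independent of $\gamma$, with $\Cost(\eps_k)\ge c_k(\sup_{I_k}\gamma)^{-1/2}$. By choosing $\gamma$ we can make these numbers grow as fast as we wish.
\end{rmk}

\part{The Cost for Stable Operators by Means of Moments}\label{part2}

\section{Quantitative Unique Continuation through Moments}\label{sec:moments}

\begin{prop}\label{prop:stable}
In both settings of Theorem \ref{thm:stable} there is $C>0$ such that, for all $N\ge1$,
\begin{equation}\label{eq:stable}
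N^s\|w\|\le C[w]+e^{CN}\delta(w)\quad\text{for all }w\in\Hs.
\end{equation}
\end{prop}

\begin{proof}
Steps 1--3 treat setting (i). By translation and scaling, we may assume that for some $d\in(0,\frac14)$
\[
\overline\Omega\subset B_{1-4d},\qquad\{x:\big||x|-1\big|\le4d\}\subset W .
\]
We write $d\theta$ for the normalised surface measure on $\Sp$.

\emph{Step 1: Expansion of a radial test function.} Let $\chi\ge0$ be smooth, radial and non-zero, with support in $\{1\le|x|\le1+d\}$. Put $A=L\chi$. For $|x|<1$ we substitute $r=|x+t\theta|$ in \eqref{eq:kernel} and obtain
\[
A(x)=-c_s\int_{\Sp}\int_1^{1+d}\chi(r)\,\frac rR\sum_\pm(R\pm x\cdot\theta)^{-1-2s}\,dr\,d\alpha(\theta),
\]
where $R=(r^2-|x|^2+(x\cdot\theta)^2)^{1/2}>|x\cdot\theta|$. Hence $A$ is real analytic in $B_1$. Differentiating $A(x)=(2\pi)^{-n}\int m(\xi)\hat\chi(\xi)e^{ix\cdot\xi}d\xi$ at the origin and using polar coordinates, we find that its Taylor series is
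\begin{equation}\label{eq:taylor}
\sum_{k\ge0}b_k\int_{\Sp}m(\theta)(x\cdot\theta)^{2k}\,d\theta,\qquad b_k=\frac{(-1)^k}{(2k)!}\big((-\Delta)^{s+k}\chi\big)(0).
\end{equation}
Since $\chi$ vanishes near the origin, the formula for the Riesz kernel \cite[Chapter I, \S1]{Landkof} gives
\[
\big((-\Delta)^{s+k}\chi\big)(0)=\frac{4^{s+k}\,\Gamma(\frac n2+s+k)}{\pi^{n/2}\,\Gamma(-s-k)}\int\chi(x)|x|^{-n-2s-2k}\,dx .
\]
We have $|\Gamma(-s-k)|^{-1}=\pi^{-1}\sin(\pi s)\,\Gamma(1+s+k)$. By Stirling's formula, therefore,
\begin{equation}\label{eq:bk}
C^{-1}(1+d)^{-2k}\le|b_k|\le C(1+k)^C .
\end{equation}
In particular, the series \eqref{eq:taylor} converges locally uniformly in the unit ball of $\C^n$. By analyticity it is equal to $A$ in $B_1$.

\emph{Step 2: Bounds for the moments.} Let $\|w\|=1$ and $\delta=\delta(w)$. We may assume that $\delta\le1$, since otherwise \eqref{eq:stable} is trivial. The function
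\[
Q_k(x)=\int\!\!\int_{\Sp}m(\theta)\big((x-y)\cdot\theta\big)^{2k}w(y)\,d\theta\,dy
\]
is a polynomial of degree at most $2k$. For $|x|\le d$ we have $|Q_k(x)|\le C(1-3d)^{2k}$. By \eqref{eq:bk}, the function
\[
\Phi_x(z)=\sum_{k\ge0}b_kQ_k(x)z^{2k}
\]
is thus holomorphic in $|z|<1+d$ and bounded there, uniformly for $|x|\le d$.

Let $r\in[1,1+d]$ and $\chi_r=\chi(\cdot/r)$. By homogeneity and Step 1,
\[
(Lw*\chi_r)(x)=r^{-2s}\int w(y)A\Big(\frac{x-y}r\Big)dy=r^{-2s}\,\Phi_x(1/r).
\]
Since $\chi_r(x-\cdot)$ is supported in $W$, it follows that $|\Phi_x|\le C\delta$ on $[(1+d)^{-1},1]$. By the two-constants theorem, $|\Phi_x|\le C\delta^\vartheta$ on the closed unit disc, for some $\vartheta\in(0,1)$. Cauchy's estimates and \eqref{eq:bk} now give $|Q_k(x)|\le C(1+d)^{2k}\delta^\vartheta$ for $|x|\le d$.

By Chebyshev's inequality, a polynomial of degree at most $2k$ which is bounded by $1$ on $[-d,d]$ is bounded by $(2/d)^{2k}$ on $[-1,1]$. Applying this on lines through the origin yields
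\[
|Q_k(x)|\le C^{k+1}\delta^\vartheta\quad\text{for }|x|\le1 .
\]

\emph{Step 3: Positivity of the symbol.} We expand the exponential in the identity $|\hat w(\xi)|^2=\iint w(y)\bar w(x)e^{i(x-y)\cdot\xi}\,dy\,dx$. Since $m$ is even, we obtain for $\varrho\ge0$
\[
\int_{\Sp}m(\theta)|\hat w(\varrho\theta)|^2\,d\theta=\sum_{k\ge0}\frac{(-1)^k\varrho^{2k}}{(2k)!}\int Q_k\bar w\,dx\le Ce^{C\varrho}\delta^\vartheta .
\]
As $m\ge c>0$ on $\Sp$, this implies $\int_{|\xi|\le N}|\hat w|^2d\xi\le Ce^{CN}\delta^\vartheta$. Therefore
\[
1=\|w\|^2\le CN^{-2s}[w]^2+Ce^{CN}\delta^\vartheta .
\]
One of the two terms on the right is at least $\frac12$, and \eqref{eq:stable} follows.

\emph{Step 4: The fractional Laplacian.} In setting (ii) we may assume that $B_{2r}\subset W$ for some $r>0$. Let $x^*=x/|x|^2$ and $w^*(x)=|x|^{2s-n}w(x^*)$. The inverted set $\Omega^*$ has compact closure in $\overline{B_{1/(2r)}}\setminus\{0\}$. The annulus $W_0=\{r/2<|x|<3r/2\}\subset W$ is mapped to an annulus $W_0^*$ containing $\p B_{1/r}$. Thus the pair $\Omega^*$, $W_0^*$ belongs to setting (i). From $|x-y^*|=|x|\,|x^*-y|/|y|$ and a change of variables, we get for $x\in W_0^*$
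\[
\int\frac{w^*(y)}{|x-y|^{n+2s}}\,dy=|x|^{-n-2s}\int\frac{w(y)}{|x^*-y|^{n+2s}}\,dy .
\]
That is, $(Lw^*)(x)=|x|^{-n-2s}(Lw)(x^*)$. The inversion is a smooth diffeomorphism near the compact sets $\overline\Omega$ and $\overline{W_0}$. Hence $w^*\in\tilde H^s(\Omega^*)$, and
\[
\|w\|\le C\|w^*\|,\qquad[w^*]\le C[w],\qquad\|Lw^*\|_{H^{-s}(W_0^*)}\le C\delta(w).
\]
So \eqref{eq:stable} for $w^*$ implies \eqref{eq:stable} for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Dividing \eqref{eq:stable} by $C$ gives \eqref{eq:P} with $\lambda=C^{-1/s}N$ and $K=C^{-1}e^{CN}$. The upper bounds now follow from Lemma \ref{lem:upper}. The lower bound in (ii) is Lemma \ref{lem:packet}.
\end{proof}

\begin{rmk}
Choose $N^s$ to be a large multiple of $[w]/\|w\|$ in Proposition \ref{prop:nd} or \ref{prop:stable}. In the settings of Theorems \ref{thm:main}(i) and \ref{thm:stable} we then obtain
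\[
\|w\|\le C\exp\Big(C\big([w]/\|w\|\big)^{1/s}\Big)\,\|Lw\|_{H^{-s}(W)},\qquad w\in\Hs\setminus\{0\}.
\]
For $\tilde L_s$ and $(-\Delta)^s$, the wave packets from Lemma \ref{lem:packet} show that the power $1/s$ is optimal. For $n=1$ this is a sharp counterpart of \cite[Theorem 1.6]{GFR}. It holds for all $s\in(0,1)$ and needs data on only one side of the support.
\end{rmk}

\end{document}
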